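\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand\CC{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\I{\mathcal I}
\newcommand\Y{\mathcal Y}
\newcommand\OO{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand{\mult}{\operatorname{mult}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\title[A short proof of Ross's theorem]{A short proof of Ross's theorem on\\
symmetric products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross showed that a lower bound for a Seshadri constant on the second
symmetric product of a curve of genus $g-1$ produces a nef class on the
second symmetric product of a very general curve of genus $g$. We give
a short proof by blowing up the ideal of the diagonal. The degenerate
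fibre never has to be described, and the only local calculation is a
subtraction of two vectors in the plane. The same argument gives the
multipoint version and the bound of Ciliberto-Kouvidakis.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth curve and $C^{(2)}$ the surface of effective
divisors of degree two on $C$. Write $x$ for the numerical class of the
curve of divisors containing a fixed point, and $\delta$ for the class
of the diagonal. To determine the ample classes in the plane spanned by
$x$ and $\delta$ one has to find the number
$$\tau(C)=\inf\{c>0 : (c+1)x-(\delta/2)\text{ is ample}\}.$$
Throughout we fix real numbers $a,b>0$ and put
$$L_C=(a+b)x-b(\delta/2)\in N^1(C^{(2)})_{\mathbb R}.$$
As $x$ is ample, $L_C$ is nef exactly when $\tau(C)\le a/b$.

For a nef class $L$ on a smooth projective surface $X$, the Seshadri
constant $\epsilon(p_1,\ldots,p_m;X,L)$ at distinct points $p_i$ is the
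largest $c$ such that
$$L.\Gamma\ge c\sum_i\mult_{p_i}\Gamma$$
for every irreducible curve $\Gamma\subset X$. Our purpose is to give a
simpler proof of the main theorem of \cite{Ross}, which uses these
constants to pass from one genus to the next.

\begin{thm}[Ross {\cite[Theorem 1.2]{Ross}}]\label{thm:main}
Let $g\ge1$ and let $D$ be a smooth curve of genus $g-1$ with
$\tau(D)\le a/b$. Assume that
$$\epsilon(p;D^{(2)},L_D)\ge b$$
at some point $p$ off the diagonal. Then $\tau(C)\le a/b$ for a very
general curve $C$ of genus $g$.
\end{thm}

In \cite{Ross} it is assumed that $\tau(D)<a/b$ and that $p$ is very
general, which is a special case of the above. Our proof also covers
the version with several points. Write $\epsilon_m(X,L)$ for the
Seshadri constant at $m$ very general points; by semicontinuity it is
at least the Seshadri constant at any $m$ distinct points.

\begin{thm}[Ross {\cite[Theorem 1.6]{Ross}}]\label{thm:multi}
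Let $g,m\ge1$ and let $D$ be a smooth curve of genus $g-1$ with
$\tau(D)\le a/b$ and $\epsilon_{m+1}(D^{(2)},L_D)\ge b$. Then a very
general curve $C$ of genus $g$ satisfies $\tau(C)\le a/b$ and
$\epsilon_m(C^{(2)},L_C)\ge b$.
\end{thm}

Starting from $(\PP^1)^{(2)}=\PP^2$ one deduces, as Ross does, an
earlier result.

\begin{cor}[Ciliberto-Kouvidakis \cite{CK}]\label{cor:CK}
A very general curve $C$ of genus $g\ge1$ has
$\tau(C)\le \epsilon_g(\PP^2,\OO(1))^{-1}$.
\end{cor}

Since $L_C^2=a^2-gb^2$, every curve has $\tau(C)\ge\sqrt g$. Kouvidakis
\cite{Kou} proved equality for very general curves when $g$ is a square.
Corollary \ref{cor:CK} derives equality for all $g\ge 10$ from the Nagata
conjecture, of which a proof has recently been given by OpenAI
\cite{OAI} (see also \cite{Tev}). In smaller genus Theorem
\ref{thm:main} gives upper bounds for $\tau(C)$, obtained by Ross for
$g=5$ and by Bastianelli \cite{Bas} for $6\le g\le 8$. None of these
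results is used below.

The proof in \cite{Ross} glues two points of $D$ to make a nodal curve,
chooses a smoothing $\CC\to T$ with smooth total space, and resolves the
singular point of $\CC\times_T\CC$ by blowing it up. The work lies in
\cite[Lemmas 3.1 and 3.2]{Ross}. These identify the two components of
the central fibre, the normalisation of one of them, the four curves
along which they meet, and the class cut on each by the proper transform
of the diagonal. The diagonal is then corrected by the exceptional
quadric, and nefness is checked on each component. Fulger-Murayama use
the same construction, and these two lemmas, in
\cite[Theorem 3.8]{FM}. The argument of \cite{CK} rests on the related
Franchetta degeneration.

We keep the nodal curve, but blow up the \emph{ideal of the diagonal}.
Minus the resulting Cartier divisor is relatively ample, so our class is
automatically positive on every curve contracted by the blowup. By the
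universal property, every other curve in the degenerate fibre comes from
the blowup of $D\times D$ at two points, and there nefness is the
hypothesis of the theorem. So we need neither a smooth total space nor
any knowledge of the exceptional locus, and there is no correction term
to find. For the same reason the base can have any dimension, so a
single specialisation reaches the very general curve.

\begin{rmk}
The one-nodal degeneration, the passage from $C^{(2)}$ to $C\times C$
and the use of semicontinuity are all taken from \cite{Ross}. The blowup
of the diagonal of a family of nodal curves is also a known space. It
is studied by Ran \cite[\S2]{Ran} for enumerative purposes and by
Coelho-Esteves-Pacini \cite[\S2.4]{CEP} in connection with Abel maps,
though we need none of their results. Testing the positivity of an ideal
by nefness on its blowup is the idea behind the $s$-invariant of
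Cutkosky-Ein-Lazarsfeld \cite{CEL}. The contribution of this note is the
shorter proof that results from combining these ideas.
\end{rmk}

\noindent{\bf Notation and conventions:} The ground field is
$\mathbb C$. Varieties are reduced and irreducible, and smooth curves
are projective and connected. A statement holds for a very general point
of a variety if it holds on a countable intersection of dense Zariski
open subsets. For curves of genus $g$ this refers to the moduli space
$M_g$, which for $g=1$ is the $j$-line. Given a morphism $Z\to X$ and an
ideal sheaf $\I$ on $X$, we write $\I\cdot\OO_Z$ for the ideal that $\I$
generates on $Z$.

\section{Preliminaries}

This section fixes the form in which we use some standard facts.

\subsection{Divisors on the product}

The quotient map $\sigma\colon C\times C\to C^{(2)}$ pulls $x$ back to
the sum $f_1+f_2$ of the two fibre classes, and $\delta/2$ back to the
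class of the diagonal $\Delta_C$. Set
$$N_C=\sigma^*L_C=(a+b)(f_1+f_2)-b\Delta_C.$$
As $\sigma$ is finite and surjective, $N_C$ is nef if and only if
$\tau(C)\le a/b$. Seshadri constants can also be read on the product, as
observed in \cite[\S2]{Ross}.

\begin{lem}\label{lem:product}
Let $p_1,\ldots,p_n\in C^{(2)}$ be distinct points off the diagonal. Let
$\pi\colon Z\to C\times C$ be the blowup of their $2n$ preimages, with
total exceptional divisor $e$. Then $\pi^*N_C-be$ is nef if and only if
$L_C$ is nef and $\epsilon(p_1,\ldots,p_n;C^{(2)},L_C)\ge b$.
\end{lem}

\begin{proof}
Let $\beta\colon B\to C^{(2)}$ be the blowup of the $p_i$, with total
exceptional divisor $E$. Since $\sigma$ is \'etale over the $p_i$, it
lifts to a finite surjection $Z\to B$ which pulls $\beta^*L_C-bE$ back
to $\pi^*N_C-be$. So one of these classes is nef if and only if the
other is. The first has degree $b$ on each exceptional curve, and degree
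$L_C.\Gamma-b\sum_i\mult_{p_i}\Gamma$ on the proper transform of a curve
$\Gamma$.
\end{proof}

\subsection{Blowups}

Let $\rho\colon Y\to X$ be the blowup of a non-zero ideal sheaf $\I$ on
a variety, which may be singular. Then $\I\cdot\OO_Y=\OO_Y(-\E)$ for an
effective Cartier divisor $\E$, and the following hold
\cite[II.7.13 and II.7.14]{Har}.
\begin{enumerate}
\item[(B1)] The divisor $-\E$ is $\rho$-ample, since $\OO_Y(-\E)$ is the
tautological sheaf $\OO_Y(1)$.
\item[(B2)] The map $\rho$ is an isomorphism over the open set where
$\I$ is invertible.
\item[(B3)] If $Z\to X$ is a morphism with $\I\cdot\OO_Z=\OO_Z(-F)$ for
an effective Cartier divisor $F$, then it lifts to a morphism
$\psi\colon Z\to Y$, and $\psi^*\E=F$.
\end{enumerate}

\subsection{Families}\label{sec:families}

We use the semicontinuity of nefness \cite[1.4.14]{Laz} for real
divisors, and recall the proof.

\begin{lem}\label{lem:semicont}
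Let $Y\to S$ be a surjective projective morphism of varieties and $H$ an
$\mathbb R$-Cartier divisor on $Y$. If $H$ is nef on one fibre $Y_0$,
then it is nef on $Y_s$ for very general $s\in S$.
\end{lem}

\begin{proof}
Adding small multiples of a relatively ample divisor and perturbing the
coefficients, write $H$ as a limit of $\mathbb Q$-Cartier divisors $H_n$
that are ample on $Y_0$. Each $H_n$ is ample on the fibres over a Zariski
neighbourhood $U_n$ of $0$ \cite[1.2.17]{Laz}. So $H$ is nef on the
fibres over $\bigcap U_n$.
\end{proof}

For each $g\ge1$ fix a flat family $\CC\subset\PP^N\times S$ of integral
curves of arithmetic genus $g$ and degree $d$, over a variety $S$, in
which every irreducible curve of that genus with at worst nodes occurs.
For $g=1$ we take the integral plane cubics. For $g\ge2$ we take the
integral tricanonically embedded stable curves, whose Hilbert scheme is
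smooth and irreducible \cite{DM}. The fibre powers of $\CC$ over $S$ are
varieties, being flat over $S$ with integral fibres.

A property of curves that holds for the fibre $C_s$ over a very general
$s\in S$ holds for a very general curve. Indeed, let $\mu\colon V\to W$
be a surjective morphism of varieties with irreducible fibres, and let
$U_1,U_2,\ldots$ be dense open subsets of $V$. Each $\mu(U_n)$ contains
a dense open set, so a very general fibre meets every $U_n$. Being
irreducible, it meets $\bigcap U_n$. This applies to the map to $M_g$
from the locus of smooth curves in $S$, whose fibres are orbits of
$\mathrm{PGL}_{N+1}$.

\section{Proofs}

Let $q\neq r$ be points of a smooth curve $D$, and let
$\nu\colon D\to C_0$ be the map that identifies them to a node $z$.

\begin{lem}\label{lem:ideal}
Under $\nu\times\nu$, the ideal of the diagonal of $C_0\times C_0$
generates the ideal
$$\OO(-\Delta_D)\cdot\mathfrak m_{(q,r)}\cdot\mathfrak m_{(r,q)}
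\subset\OO_{D\times D},$$
where $\mathfrak m$ denotes the maximal ideal of a point.
\end{lem}

\begin{proof}
This is clear except over $(z,z)$. Identify an analytic neighbourhood of
$z$ with a neighbourhood of the origin in the union of the axes of
$\mathbb C^2$, so that $\nu(t)=(t,0)$ near $q$ and $\nu(t)=(0,t)$ near
$r$. The ideal is generated by the two entries of $\nu(t_1)-\nu(t_2)$.
Near $(q,q)$, $(r,r)$, $(q,r)$ and $(r,q)$ this vector is respectively
\[
(t_1-t_2,\,0),\qquad (0,\,t_1-t_2),\qquad (t_1,\,-t_2),\qquad
(-t_2,\,t_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $p=q+r$ and form $C_0$ as above. It has arithmetic genus $g$, so
it is the fibre of $\CC\to S$ over some point $0$. Let
$\rho\colon\Y\to\CC\times_S\CC$ be the blowup of the ideal $\I$ of the
diagonal, with $\I\cdot\OO_\Y=\OO_\Y(-\E)$. Let $h_1,h_2$ be the
hyperplane classes of the two factors and set
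\begin{equation}\label{eq:H}
H=\frac{a+b}{d}\,\rho^*(h_1+h_2)-b\,\E.
\end{equation}
The ideal $\I$ is invertible away from the points $(y,y)$ with $y$ a
singular point of its fibre. So by (B2), when $C_s$ is smooth we have
$\Y_s=C_s\times C_s$ and $H|_{\Y_s}=N_{C_s}$. By Section
\ref{sec:families} it is therefore enough to show that $H$ is nef on
$\Y_0$.

Let $\pi\colon Z\to D\times D$ be the blowup of $(q,r)$ and $(r,q)$, with
total exceptional divisor $e$. For the surjection $Z\to C_0\times C_0$,
Lemma \ref{lem:ideal} gives $\I\cdot\OO_Z=\OO_Z(-\pi^*\Delta_D-e)$. By
(B3) this surjection lifts to $\psi\colon Z\to\Y_0$, and
$$\psi^*H=(a+b)\,\pi^*(f_1+f_2)-b(\pi^*\Delta_D+e)=\pi^*N_D-be.$$
This class is nef by the hypothesis and Lemma \ref{lem:product}.

Now let $\Gamma\subset\Y_0$ be an irreducible curve. If $\rho$ contracts
$\Gamma$, then $H.\Gamma=-b\,\E.\Gamma>0$ by (B1). Suppose it does not.
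By (B2), $\rho$ is an isomorphism over all but finitely many points of
$C_0\times C_0$. As $Z$ maps onto $C_0\times C_0$, the closed set
$\psi(Z)$ contains a dense subset of $\Gamma$, and hence all of
$\Gamma$. Thus $\Gamma$ is the image of an irreducible curve in $Z$, and
$H.\Gamma\ge0$ by the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We add marked points to the previous proof. Let $S'$ be the variety of
tuples $(s;y_1,y_1',\ldots,y_m,y_m')$ consisting of $s\in S$ and $2m$
distinct smooth points of $C_s$. Choose very general points
$q+r,\,q_1+r_1,\ldots,q_m+r_m$ of $D^{(2)}$, glue $q$ to $r$, and take as
base point of $S'$
$$0'=(0;\nu(q_1),\nu(r_1),\ldots,\nu(q_m),\nu(r_m)).$$
The pullback of $\CC\times_S\CC$ to $S'$ has $2m$ sections $(y_i,y_i')$
and $(y_i',y_i)$, which are disjoint from each other and from the
diagonal. Let $\I$ now be the ideal of the union of the diagonal with
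these sections, and define $\Y$, $\E$ and $H$ as in \eqref{eq:H}.

Let $\pi\colon Z\to D\times D$ be the blowup of the $2m+2$ preimages of
the chosen points, with total exceptional divisor $e$. Lemma
\ref{lem:ideal} again gives $\I\cdot\OO_Z=\OO_Z(-\pi^*\Delta_D-e)$. So
there is a lift $\psi\colon Z\to\Y_{0'}$, and $\psi^*H=\pi^*N_D-be$ is
nef by Lemma \ref{lem:product}. The last paragraph of the previous proof
applies unchanged and shows that $H$ is nef on $\Y_{0'}$. By Lemma
\ref{lem:semicont} it is nef on a very general fibre.

Blowing up a section of a smooth morphism commutes with restriction to
fibres. So a very general fibre is the blowup of $C_s\times C_s$ at the
preimages of the points $y_i+y_i'$, and $H$ restricts to the class in
Lemma \ref{lem:product}. Hence $L_{C_s}$ is nef and
$$\epsilon_m(C_s^{(2)},L_{C_s})\ge
\epsilon(y_1+y_1',\ldots,y_m+y_m';C_s^{(2)},L_{C_s})\ge b.$$
Since $S'\to S$ is surjective with irreducible fibres, the last
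paragraph of Section \ref{sec:families} carries this conclusion to a
very general $s\in S$, and then to a very general curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CK}]
Take $a=1$ and $b=\epsilon_g(\PP^2,\OO(1))$. On $(\PP^1)^{(2)}=\PP^2$
both $x$ and $\delta/2$ are the class of a line, and therefore so is
$L_{\PP^1}$. Starting from $D=\PP^1$, apply Theorem \ref{thm:multi}
$g-1$ times and then Theorem \ref{thm:main} once.
\end{proof}

\end{document}
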